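\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\om}{\omega_{\rm rec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Cancelling the Gouy Phase and Beam Distortions in a Contrast Interferometer for $h/m$ and $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best measurements of $h/m$ carry a ppb-level correction because real laser beams are not plane waves. We show theoretically that a three-path contrast interferometer can cancel this shift, to first order in the beam distortion, without knowledge of the beam. The optical field averaged over an expanding Gaussian cloud is an analytic function of one complex variable, in whose plane the two outer paths form a closed contour. Pulses with a prescribed intensity-dependent phase turn the shift into a vanishing Cauchy integral. For continuous momentum transfer this cancels every beam profile. An explicit finite sequence cancels the Gouy phase and all aberrations through third degree, with a bounded remainder for all others. Vibration immunity and the quadratic growth of the phase with photon number are retained. No two-photon scheme can cancel all distortions at second order.
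\end{abstract}

\maketitle

The measured magnetic moment of the electron \cite{fan23} tests the Standard Model only as well as the fine structure constant $\alpha$ is known from other experiments. The best such values come from the recoil frequency $\om$ of an atom of mass $m$ in light of wavenumber $k$:
\begin{equation}
\alpha^2=\frac{2R_\infty}{c}\,\frac{m}{m_e}\,\frac{h}{m},\qquad
\om=\frac{\hbar k^2}{2m}.
\end{equation}
Cesium has given $\alpha$ to $0.20\,$ppb \cite{park18} and rubidium to $0.081\,$ppb \cite{more20}. The two values differ by $1.2\,$ppb, more than five standard deviations.

The largest correction in both experiments has the same origin. The value of $k$ is inferred from the laser frequency, but the atoms respond to the local phase gradient of a finite beam \cite{wich05}. For cesium this Gouy phase correction is $2.60\,$ppb in $\alpha$. Ripples on the beam add a shift proportional to the transverse Laplacian of the field amplitude \cite{bade18}. Evaluating either effect requires the beam profile at the atoms.

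The contrast interferometer of Gupta {\it et al.} \cite{gupt02} measures $\om$ with three symmetric paths. It rejects vibrations and uniform forces, and its phase grows as the square of the transferred momentum. It has since reached a path separation of $112\,\hbar k$ \cite{plot18}. Its symmetry gives no protection against the Gouy phase.

In this Letter, we show how to make this interferometer insensitive to the beam profile at first order while keeping its other advantages. The cloud is allowed to expand, and each pulse imprints a phase that depends on the local intensity. The expanding atoms then sample the curvature of the intensity, which is the quantity that changes the photon momentum. With the right pulse coefficients the two effects cancel at every spatial frequency. The coefficients depend only on the atomic trajectories and the expansion rate. The results are analytical, and no experiment or simulation is reported.

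Other recent recoil geometries cancel gravity gradients \cite{zhon20,sche24} but retain the Gouy shift. In gravimeters, aberrations have been treated with deformable mirrors \cite{trim17}, by extrapolation in temperature \cite{karc18} and by wavefront mapping \cite{junc26}. Their propagation and their averaging over a cloud are analyzed in Refs.~\cite{hoga11,pago25}. Closest to this work, Gaudout {\it et al.} \cite{gaud25} mapped the light shift with a movable condensate and computed the recoil correction from the Laplacian of the map. Our scheme rests on the same link between amplitude and phase, but it needs no map and acts within a single shot. To our knowledge it is the first large-momentum-transfer recoil interferometer designed to have no first-order response to the beam profile.

The geometry is that of Ref.~\cite{gupt02}, with a general momentum history. At $t=0$ a standing wave splits the cloud into paths 1, 2 and 3. Path 2 falls freely along the beam axis, at height $Z^0(t)$. Relative to it, paths 1 and 3 have momenta $\pm2n(t)\hbar k$ and heights
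\begin{equation}
Z^\pm=Z^0\pm z,\qquad \dot z=2n\hbar k/m .
\end{equation}
Pulses at times $t_j$ change $n$ by $\nu_j$, starting from $n=1$. The paths meet again at $t=2T$ with $n=-1$. The probe light reflected exactly backwards has intensity proportional to $|G_{12}+G_{23}|^2$, where $G_{pp'}=\langle\psi_{p'}|e^{-2ikZ}|\psi_p\rangle$ are the two matter wave gratings. Writing $\psi_p\propto e^{-i\Phi_p}$, this intensity oscillates as $\cos2\Phi$, with $\Phi=(\Phi_1+\Phi_3)/2-\Phi_2$. For plane waves, apart from constant pulse phases, $\Phi$ equals
\begin{equation}\label{recoil}
\Phi_0=4\,\om\int_0^{2T}\!n^2\,dt=-k\sum_j\nu_jz_j ,
\end{equation}
where $z_j=z(t_j)$.

Now let the two beams be $E_\pm\propto e^{\pm ikZ}(1+\delta_\pm)$, with static scalar distortions $\delta_\pm({\bf r},Z)$ and transverse position ${\bf r}$. To first order, the two-photon coupling is
\begin{equation}
E_+E_-^*\propto e^{2ikZ}(1+\delta),\qquad
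\delta=\delta_++\delta_-^*\equiv\chi+i\varphi .
\end{equation}
Here $\chi$ is the amplitude error and $\varphi$ the phase error. Both $\delta_+$ and $\delta_-^*$ obey the same paraxial equation, so that
\begin{equation}\label{parax}
2ik\,\partial_Z\delta+\nabla_\perp^2\delta=0 .
\end{equation}
We allow any smooth solution that, with its derivatives, grows at most polynomially in ${\bf r}$.

No choice of geometry alone can remove the shift. Near the focus of two Gaussian beams of waist $w$,
\begin{equation}\label{gouy}
\delta=-a\left(r^2/2+iZ/k\right),\qquad a=4/w^2 .
\end{equation}
The phase of the coupling is then exactly that of plane waves with wavenumber $k-a/2k$. Without an independent length standard, an interferometer that registers only this phase finds $\om$ too low by the fraction $a/k^2$. This holds for any number and arrangement of paths. The atoms must therefore also respond to $\chi$.

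We use the following model of the pulses. The atoms do not interact, and their motion across the beam profile and their Doppler width are negligible during a pulse. All frequency components travelling in one direction share a spatial mode. The one-photon ac Stark shift is compensated, as in Refs.~\cite{park18,kova15}. Atoms diffracted out of the three paths are lost. A pulse that transfers $2\nu\hbar k$ to a path then multiplies its wavefunction by $e^{i\nu(2kZ+\varphi)}f(\rho)$, where $\rho=1+\chi$ is the relative Rabi frequency and $f$ depends on the pulse shape. Put $f'(1)/f(1)=b+i\beta$. The distortion contributes the factor
\begin{equation}\label{factor}
1+b\chi+i\im(W\delta)+O(\delta^2),\qquad W=\nu+i\beta .
\end{equation}

The coefficient $\beta$ can be set at will with a composite pulse of a type familiar from magnetic resonance \cite{levi86}. On a resolved first-order Bragg transition, apply rotations of nominal angle $\pi/2$ about $x$, $2\beta$ about $y$, and $\pi/2$ about $-x$. All three angles scale with $\rho$, and their product is
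\begin{equation}\label{pulse}
\cos\beta\rho+i\sin\beta\rho\left(\sigma_z\sin\frac{\pi\rho}{2}-\sigma_y\cos\frac{\pi\rho}{2}\right).
\end{equation}
The diagonal elements are $e^{\pm i\beta\rho}+O(\chi^2)$. This ``phase pulse'' transfers no momentum and gives its two levels the coefficients $\pm\beta$. A chain of such pulses ending on an empty level adjusts each path independently. From here on $\beta$ denotes the total at each step, including the diffraction phase of the Bragg pulse that supplies the kick. We set it to zero on path 2 and to $\beta_j^\pm$ on paths 1 and 3, whose weights are thus $W_j^\pm=\pm\nu_j+i\beta_j^\pm$.

The first-order shift follows directly. For plane waves the three final wavepackets coincide up to momentum boosts and constant factors. Insert Eq.~\ref{factor} at one pulse and propagate both states in $G_{pp'}$ back to that time. The grating is multiplied by the average of Eq.~\ref{factor}, or of its conjugate, over the unperturbed packet. The real term $b\langle\chi\rangle$ leaves its phase unchanged. The optical phase of the splitting pulse cancels between paths 1 and 3, and a distortion of the probe multiplies both gratings equally. Hence
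\begin{equation}\label{shift}
\delta\Phi=-\frac12\im\sum_j\left[W_j^+\langle\delta\rangle_j^++W_j^-\langle\delta\rangle_j^-\right].
\end{equation}
A mirror displacement that is constant during a step adds the same $\varphi$ on both paths. It cancels for any $\beta_j^\pm$, so the vibration immunity is intact.

The key step is the evaluation of the averages. We take the transverse density to be a fixed distribution, of any shape and offset, convolved with the Gaussian $g_s=e^{-r^2/2s}/2\pi s$. The variance $s(t)$ is positive and smooth, with $\dot s>0$. This describes a freely expanding Gaussian condensate, or any source with an isotropic Maxwellian distribution of transverse velocities. We neglect the length of the cloud along the beam, which must be small compared with $ks$. Since $\partial_sg_s=\frac12\nabla_\perp^2g_s$, integration by parts and Eq.~\ref{parax} give
\begin{equation}
\partial_s\langle\delta\rangle=\tfrac12\langle\nabla_\perp^2\delta\rangle,\qquad
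k\,\partial_Z\langle\delta\rangle=\tfrac i2\langle\nabla_\perp^2\delta\rangle .
\end{equation}
Together these are the Cauchy--Riemann equations. For every beam, therefore,
\begin{equation}\label{analytic}
\langle\delta\rangle=D(\zeta),\qquad \zeta=s+iZ/k ,
\end{equation}
with $D$ analytic for $\re\zeta>0$. The variable $\zeta$ is the analogue of the complex beam parameter of Gaussian optics \cite{koge66}, with its real part supplied by the atoms. For a centered Gaussian cloud, Eq.~\ref{gouy} gives $D=-a\zeta$. A ripple $\delta=\epsilon\,e^{i{\bf q}\cdot{\bf r}-iq^2Z/2k}$ gives $D=\epsilon\,e^{-u\zeta}$, with $u=q^2/2$.

\begin{figure}
\begin{picture}(240,112)
\put(10,55){\vector(1,0){218}}\put(231,53){$s$}
\put(10,5){\vector(0,1){100}}\put(15,100){$Z/k$}
\put(71,25){\line(0,1){60}}
\put(88,18.6){\line(0,1){72.8}}
\thicklines
\qbezier(30,55)(110,135)(205,55)
\qbezier(30,55)(110,-25)(205,55)
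\put(160,88){1: $\zeta^+$}\put(140,59){2}\put(160,15){3: $\zeta^-$}
\put(77,66){$j$}\put(24,44){$0$}\put(203,44){$2T$}
\end{picture}
\caption{The interferometer in the $\zeta$ plane, drawn without gravity. The cloud variance $s$ grows with time, so paths 1 and 3 form a closed contour. Cell $j$ lies between the pulses at $t_{j-1}$ and $t_j$.}
\label{fig}
\end{figure}

Because $s$ increases with time, the outer paths $\zeta^\pm=s+iZ^\pm/k$ bound a region of the $\zeta$ plane (Fig.~\ref{fig}). Consider first the limit of continuous momentum transfer, and let $B^\pm(t)$ be the running sums of $\beta_j^\pm$. Suppose that a single function $F$, analytic in this region, satisfies
\begin{equation}\label{cond}
dn\pm i\,dB^\pm=F(\zeta^\pm)\,d\zeta^\pm
\end{equation}
on the two paths. Traversing path 1 forwards and path 3 backwards, Eq.~\ref{shift} becomes
\begin{equation}\label{cauchy}
\delta\Phi=-\frac12\im\oint D(\zeta)F(\zeta)\,d\zeta=0
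\end{equation}
by Cauchy's theorem, whatever the beam. The simplest case is a real negative constant $F$. The momentum then falls linearly with the cloud variance, and $\dot B^\pm$ is proportional to the velocity of the path.

In fact Eq.~\ref{cond} can be met for {\it any} momentum history with bounded acceleration and $z>0$ for $0<t<2T$. The paths meet at nonzero angles, so the enclosed region is a simply connected Lipschitz domain. Assign the value $n(t)$ to both boundary points $\zeta^\pm(t)$. These boundary data have a bounded tangential derivative. By the regularity theorem for the Dirichlet problem \cite{verc84}, the gradient of their harmonic extension $U$ has a square-integrable nontangential maximal function. It also has nontangential limits almost everywhere, whose tangential part is the derivative of the data. The function $F=\partial_sU-ik\,\partial_ZU$ is analytic, and $\re(F\,d\zeta)=dn$ on the boundary. We choose $dB^\pm=\pm\im(F\,d\zeta^\pm)$. Equation~\ref{cauchy} holds on interior contours and passes to the boundary by dominated convergence. Thus the required $\pm B^\pm$ is the harmonic conjugate of the momentum. No other choice on the outer paths works for all beams \cite{unique}.

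An experiment uses finitely many pulses, and for this case we give the coefficients in closed form. Take times $0=t_0<\dots<t_M=2T$ and odd integers $N$ and $N'$. On successive intervals let $n$ run through three stages,
\begin{equation}
\underbrace{1,3,\dots,N}_{\rm launch},\ \
\underbrace{N,N-2,\dots,-N'}_{\rm return},\ \
\underbrace{-N',\dots,-3,-1}_{\rm stop}.
\end{equation}
Each kick is a second-order Bragg pulse, so the outer paths never share the momentum of path 2. The times are arbitrary apart from the closure condition $z_M=0$. Define $c_j=2/(s_j-s_{j-1})$ on launch and stop intervals, $c_j=-2/(s_j-s_{j-1})$ on return intervals, and $c_0=c_{M+1}=0$. The prescription is
\begin{equation}\label{weights}
W_j^\pm=\pm\tfrac12\left[c_j(\zeta_j^\mp-\zeta_{j-1}^\pm)+c_{j+1}(\zeta_{j+1}^\pm-\zeta_j^\mp)\right].
\end{equation}
The real part of $W_j^+$ is $2$ within the launch and stop, $-2$ within the return, and $0$ at the two junctions. It therefore equals $\nu_j$, and that of $W_j^-$ equals $-\nu_j$. At $j=0$ and $j=M$ the paths coincide and the real parts cancel in Eq.~\ref{shift}. The imaginary parts specify $\beta_j^\pm$. Within a stage of equal variance steps $\Delta$ they reduce to
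\begin{equation}
\beta_j^\pm=\pm\nu_j\,\frac{Z_{j+1}^\pm-Z_{j-1}^\pm}{2k\Delta}.
\end{equation}

To find the remaining shift, divide the interferometer into cells with ordered corners $\zeta_{j-1}^+,\zeta_j^+,\zeta_j^-,\zeta_{j-1}^-$. Let $Q_j$ be the trapezoidal approximation to $\oint D\,d\zeta$ along the straight edges of cell $j$, as in discrete function theory \cite{duff56}. Each corner enters $Q_j$ with half the difference between the following and preceding corners. Collecting terms shows that the sum in Eq.~\ref{shift} equals $\sum_jc_jQ_j$. The exact integral around each cell is zero, so only the quadrature errors survive. On an edge from $\zeta$ to $\zeta+d$, two integrations by parts give this error as
\begin{equation}
\frac{d^3}{2}\int_0^1\xi(1-\xi)\,D''(\zeta+\xi d)\,d\xi .
\end{equation}
It follows that
\begin{equation}\label{bound}
|\delta\Phi|\le\frac1{24}\sum_{\rm edges}|C|\,|d|^3\max_{\rm edge}|D''| .
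\end{equation}
Here $C=c_j$ for the two edges of cell $j$ along the paths, and $C=c_j-c_{j+1}$ for the edge across the interferometer at $t_j$.

Equation~\ref{bound} has two consequences. First, $D''=\frac14\langle\nabla_\perp^4\delta\rangle$, so the shift is {\it exactly} zero when $\delta$ is a transverse polynomial of degree three or less. This covers a common change of laser power, the Gouy phase for any waist, wavefront curvature, astigmatism and coma. It holds for every $N$, with or without gravity.

Second, all other distortions are suppressed uniformly. With $v=r^2/2s$ we have $\partial_s^2g_s=(v^2-4v+2)g_s/s^2$. The polynomial has rms value 2 under $g_s$, so $|D''|\le2\sup|\delta|/s^2$. Use equal variance steps within each stage, and let the launch and stop occupy a fraction $\eta$ of the range of $s$. For a contour of fixed size and bounded slope, the edges along the paths contribute $O(1/N)$ to Eq.~\ref{bound}. Only the two cross edges at the junctions have $C\ne0$, and they contribute $O(N\eta^2)$. With $\beta=0$, the response to a ripple on the scale of the cloud is of order $N$. The worst-case shift is therefore reduced by a factor $O(N^{-2}+\eta^2)$.

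The signal keeps its quadratic scaling. For a fast launch and stop and a nearly constant $\dot s$, Eq.~\ref{recoil} gives $\Phi_0\simeq\frac83N^2\om T$. This is one third of the phase in Ref.~\cite{gupt02} at the same $N$ and $T$.

As an example, take $^{174}$Yb at $556\,$nm in a fountain with its apex at $t=T$. A pointlike source expands transversely at $0.5\,$mm/s rms per axis. Let $N=39$ and $N'=49$. The launch runs from 190 to $200\,$ms after release, and the return from 200 to $400\,$ms. Closure then fixes the stop at $7.9\,$ms. The paths reach $z\approx20\,$mm, and $\Phi_0\approx1.4\times10^7\,$rad. The coefficients obey $|\beta|<2.4$, except at the two junctions, where $|\beta|<7$. With $w=5\,$mm an ordinary sequence has a Gouy shift of $1.25\,$ppb in $\om$, which Eq.~\ref{weights} removes at first order.

For ripples we apply Eq.~\ref{bound}. The return starts at $s_a=10^{-8}\,$m$^2$ and has 45 steps of $\Delta=s_a/15$. The slopes $|\dot Z^\pm|/k\dot s$ stay below $1.16$, so $|d|^3<3.6\,\Delta^3$. Summing the geometric series,
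\begin{equation}
\sum_{l\ge0}u^2e^{-u(s_a+l\Delta)}\le\frac{u\,e^{-u(s_a-\Delta/2)}}{\Delta}\le\frac{1}{e\Delta(s_a-\Delta/2)} .
\end{equation}
The return thus contributes less than $0.0153\,|\epsilon|$. The other edges have $\sum|C||d|^3<4.1\times10^{-18}\,$m$^4$ and $|D''|\le4e^{-2}|\epsilon|/s_0^2$, with $s_0=(95\,\mu{\rm m})^2$. They add less than $0.0012\,|\epsilon|$. Hence $|\delta\Phi|<0.017\,|\epsilon|$ at {\it every} spatial frequency. With $\beta=0$ and the least favorable ripple phase, Eq.~\ref{shift} instead gives
\begin{equation}
|\delta\Phi|=|\epsilon|\,\Big|\sum_j\nu_j\,e^{-u(s_j+iZ_j^0/k)}\sin(uz_j/k)\Big| ,
\end{equation}
which is about $1.7\,|\epsilon|$ at a period of $0.7\,$mm. The worst-case first-order response falls by a factor of about a hundred or more.

The cancellation has a cost: the expansion and the pulses must be calibrated. Setting $D=\zeta$ in Eq.~\ref{shift} and using Eq.~\ref{recoil} gives
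\begin{equation}\label{sum}
\frac12\sum_j(\beta_j^++\beta_j^-)\,s_j=\frac{\Phi_0}{k^2}.
\end{equation}
A $1\%$ error in the scale of either $\dot s$ or $\beta$ therefore leaves $1\%$ of the Gouy shift. A common drift of the Rabi frequency, linear in $s$ and of total fractional size $\kappa$, changes $\om$ by the fraction $\kappa/[k^2(s_M-s_0)]$. In the example this is $2.4\times10^{-11}$ for $\kappa=10^{-4}$. Any other Rabi frequency error enters through Eq.~\ref{shift} as a contribution to $\chi$. Transverse drift or anisotropic expansion of the cloud leaves a term proportional to the product of that defect and $\delta$.

Our proofs do not cover terms of second order in $\delta$. Neglecting them requires, in particular, that the total imprinted phase vary by much less than a radian across the cloud. For the Gaussian beams of the example the expansion parameter $as$ is below $0.7\%$. Carrying the pulse amplitudes to the next order suggests a remainder of several percent of the Gouy shift, but this is an estimate and not a bound.

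Some second-order shift is unavoidable. The tilted plane waves $E_\pm=e^{i{\bf q}\cdot{\bf r}\pm ik_zZ}$, with $k_z^2=k^2-q^2$, have uniform intensities and the coupling $e^{2ik_zZ}$. Their two-photon transitions and light shifts are identical to those of perfect beams of wavenumber $k_z$. Any scheme using only these interactions, with fixed beams and no other length standard, finds $\om$ low by the fraction $q^2/k^2$. First order is thus the highest order at which all distortions can be cancelled.

In conclusion, the expansion of the atomic cloud can be used to remove the first-order beam profile shift from a contrast interferometer. For continuous momentum transfer the removal is complete. For a finite sequence it is exact for the Gouy phase and bounded by Eq.~\ref{bound} for every other distortion. An experiment would still have to control beam alignment, diffraction phases, interactions and gravity gradients. It would replace the largest correction in present recoil measurements by calibrations of the cloud and the pulses, and so could test whether beam profiles contribute to the disagreement between the cesium and rubidium values of $\alpha$.

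\end{document}
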